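\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\rh}{\hat r}

\begin{document}

\title{Anonymous Edge Prices for Capacity Sharing in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider markets in which agents form coalitions, each coalition occupies one unit of capacity along a route of a network, and every edge carries a single price. An equilibrium is known to exist when the network is series-parallel and all agents have the same disutility of sharing, and it can fail to exist otherwise. We determine, up to absolute constants, how far an arbitrary market can be from having one. For every network, any number of source--sink pairs and heterogeneous preferences, anonymous edge prices support an individually rational, stable and market-clearing outcome after two corrections. Each capacity is adjusted by $O(\sqrt L)$, where $L$ is the largest number of edges on a route. The agents of each source--sink pair receive a total rebate of $O(A)$ trip prices, where $A$ is the largest coalition size. Neither bound depends on the number of agents, preference types, routes or pairs. Both are optimal already for one source and one sink, and neither can be improved by relaxing the other. When the second bound is measured in trip values, both are attained in polynomial time. The proof combines per-seat prices with free upgrades, a fixed point that prices the capacity lost to indivisible coalitions, and the recent solution of the Koml\'os problem.
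\end{abstract}

\section{Introduction}\label{sec:intro}

Road pricing and carpooling reinforce each other. A toll gives travelers a reason to share a vehicle, and sharing lets a fixed road capacity serve more travelers. The same is true of freight consolidation. The simplest way to run such a market is to post one price on each edge and let the members of a coalition divide the price of their route. Ostrovsky and Schwarz \cite{OS} showed that an equilibrium of this market is efficient. Existence is a harder matter, because both trips and agents are indivisible.

Amin, Jaillet, Pulyassary and Wu \cite{AJPW} proved that an equilibrium exists if the network is series-parallel and the agents have identical disutilities of sharing. They showed by examples that neither condition can be dropped. For other markets they use prices that depend on the route, on the agents' sharing preferences, or on both, and dividing the capacity optimally among the resulting submarkets is NP-hard. Real networks are not series-parallel, they serve many source--sink pairs, and their users differ. This leaves open what anonymous edge prices can achieve in the markets for which they are intended.

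This paper answers that question. We keep individual rationality, stability and market clearing exact, and allow the operator two corrections. It may \emph{adjust} each capacity by a bounded amount, and it may \emph{subsidize} the market by collecting less than the posted price of some trips. Let $L$ be the largest number of edges on a route and $A$ the largest coalition size. Our main result (Theorem~\ref{thm:exist}) is that every market has such an outcome with adjustments of $O(\sqrt L)$ per edge and a subsidy of $O(A)$ trip prices per source--sink pair. All payments are non-negative, so the subsidy is a rebate and needs no outside funds. As the number of agents and the capacities grow, both bounds stay fixed. Theorem~\ref{thm:alg} gives polynomial-time versions, and Theorem~\ref{thm:lower} shows that both bounds are optimal. Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
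\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Markets} & \textbf{Adjustment} & \textbf{Subsidy per pair}\\
\midrule
Existence \cite{AJPW} & series-parallel, homogeneous & $0$ & $0$\\
\midrule
Existence (Theorem \ref{thm:exist}) & all & $O(\sqrt L)$ & $O(A)$ trip prices\\
Algorithm (Theorem \ref{thm:alg}(i)) & all & $O(\sqrt L)$ & $O(A)$ trip values\\
Algorithm (Theorem \ref{thm:alg}(ii)) & all & $O(\sqrt L+A|I|)$ & $O(A)$ trip prices\\
\midrule
Lower bound (Theorem \ref{thm:lower}(i)) & one pair, homogeneous & $\Omega(\sqrt L)$ & any fixed allowance\\
Lower bound (Theorem \ref{thm:lower}(ii)) & one pair, parallel edges & any fixed allowance & $\Omega(A)$ trip values\\
\bottomrule
\end{tabular}
\caption{Corrections needed for anonymous edge prices. Here $|I|$ is the number of source--sink pairs. In Theorems \ref{thm:exist} and \ref{thm:alg}, a trip price never exceeds the largest trip value.}
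\label{tab:summary}
\end{table}

We now describe the approach. Without sharing ($A=1$), one can take the dual prices of a linear program and round its solution by a discrepancy theorem. Sharing creates two difficulties that this argument does not address.

The first is that an agent cannot be split or duplicated. Rounding a fractional solution over coalitions may place one agent in several trips. Forming coalitions route by route avoids this, but it may leave a partly filled trip on every route in use, and the number of routes is unbounded. We instead charge each agent for a \emph{seat}, and promise a trip that is no slower and no more crowded than the one it paid for. Agents who buy seats for the same coalition size are sorted by travel time and cut into blocks, and each block is upgraded to a route chosen by an agent of the preceding block. The cost of the upgrades telescopes. What remains is one extra \emph{lead trip} for each coalition size and each source--sink pair.

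The second difficulty is that lead trips consume capacity. On an edge shared by many pairs they add up, and the dual prices of the linear relaxation can then be far from clearing the market (Example~\ref{ex:dual}). The prices have to anticipate the lead trips, whose routes in turn depend on the prices. We obtain both from an equilibrium of an auxiliary game. The game also decides which groups of agents are too small to pool, so that no trip runs empty. Its solution can be rounded by steps that each change only a bounded number of trips.

The lower bounds hold in the basic model of \cite{AJPW}. The first embeds an arbitrary zero--one matrix in a network with one source and one sink, using differences in the value of time to steer agents onto prescribed routes. It also shows that deciding whether an exact equilibrium exists is NP-hard. The second builds order $A^2$ separate divisibility obstructions on parallel edges. In Section~\ref{sec:ext} we extend the upper bounds to the multi-period model and to capacities that may never be exceeded.

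\medskip
\noindent\textbf{Literature review.}
The market and its equilibrium concept are due to \cite{OS}, and the preference model to \cite{AJPW}. Other work on stable ride sharing takes the cost of a trip as given and compares rules for dividing it \cite{CE,FKCA}. In our setting that cost is determined by competition for capacity.

Approximate market clearing with non-convex preferences goes back to Starr \cite{Starr}, whose bound grows with the number of goods, as does that of Budish \cite{Budish}. Nguyen, Peivandi and Vohra \cite{NPV}, Nguyen and Vohra \cite{NV}, and Nguyen, Teytelboym and Vardi \cite{NTV} bound the excess demand good by good. Their bounds are linear in the bundle size or in a related measure of complementarity. In these papers each agent consumes its own bundle, and no coalitions form. For $A=1$, the improvement from $L$ to $\sqrt L$ follows directly from the theorem of Guo, Fang and Lu \cite{GFL1}, which resolved the Koml\'os conjecture (see also \cite{KL}). Our contribution is to obtain this bound together with stable coalitions, at the optimal subsidy.

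Coalitions with anonymous crowding are the subject of club theory. Ellickson, Grodal, Scotchmer and Zame \cite{EGSZ} price club memberships in economies with a continuum of agents, and seat prices are membership prices of this kind. Kovalenkov and Wooders \cite{KW} obtain approximate cores of finite games, with guarantees that depend on the number of approximate player types. Our bounds hold when every agent has its own type and there are exponentially many kinds of clubs. The subsidy is a market analogue of the cost of stability of Bachrach et al.\ \cite{Bachrach}.

We use several known techniques. Sorting and shifting by one block is the idea behind linear grouping in bin packing \cite{FL} and the rounding of Shmoys and Tardos \cite{ST}. The auxiliary game extends the price-player construction of Arrow and Debreu \cite{AD}. Lemma~\ref{lem:round} is the binary rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV} with pairing inside groups, as used for example in \cite{AS}. Hadamard matrices are the classical source of discrepancy lower bounds \cite{Spencer}.

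\section{The static model}\label{sec:model}

We use the model of \cite{AJPW} with multiple source--sink pairs. Each edge $e\in E$ of a directed network has a capacity $q_e\in\{1,2,\dots\}$ and a time cost $d_e>0$. The finite set of agents $M$ is divided into non-empty \emph{populations} $M_i$, $i\in I$, one for each source--sink pair. The non-empty set $R_i$ consists of the routes (simple paths) that connect pair $i$. A route $r$ has time cost $d_r=\sum_{e\in r}d_e$ and incidence vector $\one_r\in\{0,1\}^E$. Every route has at most $L$ edges.

A \emph{coalition} is a non-empty set $b$ of at most $A$ agents from one population $M_i$. Its members may have different sharing preferences. A \emph{trip} is a pair $(b,r)$ with $r\in R_i$, and it occupies one unit of capacity on each edge of $r$. Agent $m$ has value $v_m(k,r)$ for taking route $r$ in a coalition of size $k$, and value zero for staying out of the market. The value of a trip is $V_r(b)=\sum_{m\in b}v_m(|b|,r)$. In \cite{AJPW} the values are \emph{affine}:
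\begin{equation}\label{eq:affine}
v_m(k,r)=\alpha_m-\Delta\alpha_m(k)-\bigl(\beta_m+\Delta\beta_m(k)\bigr)d_r .
\end{equation}
Here $\alpha_m,\beta_m\ge0$, and the sharing disutilities $\Delta\alpha_m,\Delta\beta_m$ are non-decreasing and convex in $k$ and vanish at $k=1$. Our algorithm and lower bounds use \eqref{eq:affine}. Existence needs only the weaker property that nobody objects to a faster or less crowded trip:
\begin{equation}\label{eq:mono}
v_m(k',r')\ge v_m(k,r)\qquad\text{whenever } k'\le k\text{ and } d_{r'}\le d_r .
\end{equation}
We assume \eqref{eq:mono} throughout. The \emph{largest trip value} of population $i$ is
\[
\Vb_i=\max\bigl\{0,\ k\,v_m(k,r)\ :\ m\in M_i,\ 1\le k\le A,\ r\in R_i\bigr\},
\]
that is, the most that a trip filled with copies of a single agent can be worth.

An \emph{allocation} $x$ is a set of trips with disjoint coalitions. Its load is $\ell(x)=\sum_{(b,r)\in x}\one_r$ and its welfare is $S(x)=\sum_{(b,r)\in x}V_r(b)$. An \emph{outcome} $(x,p,\tau)$ also specifies payments $p\in\mathbb R^M$ and edge prices $\tau\in\mathbb R^E_{\ge0}$. The price of route $r$ is $\tau(r)=\sum_{e\in r}\tau_e$. The utility $u_m$ of agent $m$ is its value under $x$ minus $p_m$.

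\begin{definition}[\cite{OS,AJPW}]\label{def:eq}
An outcome is a \emph{market equilibrium} for capacities $q$ if $\ell(x)\le q$ and the following hold.
\begin{enumerate}
\item \emph{Individual rationality:} $u_m\ge0$ for every agent $m$.
\item \emph{Stability:} $\sum_{m\in b}u_m\ge V_r(b)-\tau(r)$ for every trip $(b,r)$.
\item \emph{Budget balance:} $\sum_{m\in b}p_m=\tau(r)$ for every $(b,r)\in x$, and unserved agents pay zero.
\item \emph{Market clearing:} $\tau_e=0$ whenever $\ell_e(x)<q_e$.
\end{enumerate}
\end{definition}

The linear relaxation of the welfare maximization problem is
\begin{equation}\label{eq:LP}\tag{LP}
W(q)=\max_{x\ge0}\Bigl\{\sum_{(b,r)}V_r(b)x_r(b)\ :\ \sum_{(b,r):\,b\ni m}x_r(b)\le1\ \ \forall m,\quad \sum_{(b,r)}x_r(b)\one_r\le q\Bigr\}.
\end{equation}
Its dual minimizes $\sum_m u_m+q\cdot\tau$ over $\tau\ge0$ and $u$, subject to individual rationality and stability. A market equilibrium exists if and only if some allocation with $\ell(x)\le q$ has welfare $W(q)$ \cite[Proposition~1]{AJPW}. We measure the distance from equilibrium as follows.

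\begin{definition}\label{def:adj}
An outcome is a \emph{$K$-adjusted equilibrium} if there is an integer vector $q'\ge0$ with $\|q'-q\|_\infty\le K$ and $\ell(x)\le q'$ for which individual rationality, stability and market clearing hold. The \emph{subsidy} to population $i$ is
\[
\sigma_i=\sum_{(b,r)\in x:\ b\subseteq M_i}\tau(r)\;-\;\sum_{m\in M_i}p_m ,
\]
and the total subsidy is $\sigma=\sum_i\sigma_i$.
\end{definition}

\begin{proposition}\label{prop:gap}
In a $K$-adjusted equilibrium with capacities $q'$, every $\sigma_i$ is non-negative, and $\sigma=0$ if and only if the outcome is a market equilibrium for $q'$. Moreover,
\begin{equation}\label{eq:gap}
\sigma=\sum_{m}u_m+q'\cdot\tau-S(x)\ \ge\ W(q')-S(x).
\end{equation}
\end{proposition}

Thus the subsidy also bounds the welfare loss. The proof is in Appendix~\ref{app:gap}.

\section{Existence and computation of adjusted equilibrium}\label{sec:main}

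We prove existence in Section~\ref{sec:exist} and give the algorithm in Section~\ref{sec:alg}. Section~\ref{sec:lower} shows that the bounds cannot be improved.

\subsection{Existence in general networks}\label{sec:exist}

Given edge prices $\tau$, we offer each agent $m\in M_i$ the \emph{options} $(k,r)$ with $1\le k\le A$ and $r\in R_i$, at the \emph{seat price} $\tau(r)/k$. The agent may also stay out at no charge. Its best surplus is
\[
\phi_m(\tau)=\max\Bigl\{0,\ \max_{k,r}\ \bigl[v_m(k,r)-\tau(r)/k\bigr]\Bigr\}.
\]
The agent \emph{demands} the options that attain $\phi_m(\tau)$, including staying out when $\phi_m(\tau)=0$. A route is \emph{demanded} if it belongs to an option that some agent demands. For an outcome $(x,p,\tau)$, let $\pi_i$ be the highest price of a trip of population $i$ in $x$, or zero if there is no such trip.

\begin{theorem}\label{thm:exist}
Every market has a $180\sqrt L$-adjusted equilibrium in which each served agent pays the seat price of an option that it demands, unserved agents pay nothing, and
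\[
\sigma_i\le 34\,(A-1)\,\pi_i,\qquad \pi_i\le\Vb_i,\qquad\forall i\in I .
\]
\end{theorem}

The theorem places no condition on the network, and none on preferences beyond \eqref{eq:mono}. We have not optimized the constants. Two examples show what a proof has to overcome. In the first, no bounded change of capacity produces an exact equilibrium. In the second, the dual prices of \eqref{eq:LP} are unusable.

\begin{example}\label{ex:parity}
Let $K$ be a non-negative integer and $A=2$. The network is one edge of capacity $K+2$. Three agents each have value $2$, alone or in a pair. Another $2K+2$ agents each have value $1$ alone and $-2$ in a pair. Consider any capacity $q'$ within $K$ of the original. The relaxation serves the first three agents with three half-pairs, so $W(q')\ge q'+9/2$. An allocation has welfare at most $q'+4$. By Proposition~\ref{prop:gap}, every $K$-adjusted equilibrium has $\sigma\ge1/2$. \hfill$\square$
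\end{example}

\begin{example}\label{ex:dual}
Let $A=2$ and let $n$ be even. There are $n$ populations, each of three agents with value $1$, alone or in a pair. Each population has one route, made of a private edge of large capacity and a common edge of capacity $3n/2+1$. The relaxation serves everyone with $3/2$ trips per population, so all dual edge prices are zero. At zero prices, a stable outcome without subsidy must serve everyone. This takes $2n$ trips and exceeds the common capacity by $n/2-1$, although $L=2$. \hfill$\square$
\end{example}

We outline the proof of Theorem~\ref{thm:exist} in three steps. The details are in Appendix~\ref{app:exist}. We call a pair $c=(i,k)$ of a population and a coalition size a \emph{class}. An agent of $M_i$ who chooses an option $(k,r)$ joins class $(i,k)$.

\medskip
\noindent\underline{Step 1.} We show how to turn individual choices into coalitions. Seat prices reduce stability to a condition on single agents, and they order the demanded routes by price.

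\begin{lemma}\label{lem:seat}
Fix edge prices $\tau$.
\begin{enumerate}
\item[(i)] An outcome with $u_m\ge\phi_m(\tau)$ for all $m$ is individually rational and stable.
\item[(ii)] If $r\in R_i$ is demanded, then $\tau(r)\le\Vb_i$, and $\tau(r')\ge\tau(r)$ for all $r'\in R_i$ with $d_{r'}\le d_r$.
\end{enumerate}
\end{lemma}

Suppose that $n\ge1$ agents have joined class $(i,k)$, where $k\ge2$, and that agent $m$ has chosen the demanded option $(k,r_m)$. Sort these agents by $d_{r_m}$, fastest first. Cut the list into consecutive \emph{blocks} $G_1,\dots,G_J$, all of size $k$ except possibly the last. A \emph{selection} consists of a demanded \emph{lead route} $\rh_0\in R_i$ that is no slower than any $r_m$, and a route $\rh_j\in\{r_m:m\in G_j\}$ for each $j\ge1$. The last route $\rh_J$ may be omitted, in which case we set $\tau(\rh_J)=0$.

\begin{lemma}\label{lem:group}
For every selection, the $n$ agents can be divided into groups of size at most $k$, one for each selected $\rh_j$, so that no agent's route is slower than the route it chose. All groups are non-empty, except possibly the group on $\rh_0$ when $n=1$. Moreover,
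\begin{equation}\label{eq:tele}
\sum_{j=1}^{J}\tau(\rh_j)-\sum_{m}\frac{\tau(r_m)}{k}\ \le\ \tau(\rh_1).
\end{equation}
\end{lemma}

The class therefore needs a subsidy of at most $\tau(\rh_0)+\tau(\rh_1)$, however many routes it uses. The selection is still free, and we will use that freedom to control the load. If each block selects the route of each of its members with probability $1/k$, the expected load of $\rh_1,\dots,\rh_J$ is exactly $\sum_m\one_{r_m}/k$. Only the lead trip is extra.

\medskip
\noindent\underline{Step 2.} We find prices that account for the lead trips. A class is operated in one of two modes. In the \emph{pooled} mode it is served as in Step~1. In the \emph{solo} mode, meant for small classes, each member travels alone on its chosen route but still pays only the seat price.

For now all decisions are lotteries. Agent $m$ has a lottery $z_m$ over its options, including staying out. Class $c=(i,k)$ is pooled with probability $\theta_c$ and has a lottery $y_c$ over lead routes in $R_i$. Write
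\[
N_c=\sum_{m\in M_i}\sum_{r\in R_i}z_m(k,r),\qquad
F_c=\sum_{m\in M_i}\sum_{r\in R_i}z_m(k,r)\one_r,\qquad
Y_c=\sum_{r\in R_i}y_c(r)\one_r .
\]
The anticipated load is
\begin{equation}\label{eq:lambda}
\lambda=\sum_{c=(i,k)}\Bigl[(1-\theta_c)F_c+\theta_c\bigl(F_c/k+Y_c\bigr)\Bigr].
\end{equation}

\begin{lemma}\label{lem:fixed}
There exist $\tau,z,\theta,y$ with the following properties.
\begin{enumerate}
\item[(i)] Each $z_m$ is supported on options that $m$ demands.
\item[(ii)] If $k=1$, then $\theta_c=0$. If $k\ge2$, then $\theta_c>0$ implies $N_c\ge18$, and $\theta_c<1$ implies $N_c\le18$.
\item[(iii)] If $N_c>0$, every route in the support of $y_c$ is demanded, and is no slower than any route $r$ with $z_m(k,r)>0$ for some $m\in M_i$.
\item[(iv)] $\lambda\le q$, and $\lambda_e=q_e$ whenever $\tau_e>0$.
\end{enumerate}
\end{lemma}

\noindent\underline{Step 3.} We replace the lotteries by deterministic choices, using the following consequence of the Koml\'os theorem (Appendix~\ref{app:round}).

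\begin{lemma}\label{lem:round}
Let $\xi_1,\dots,\xi_n$ be finitely supported random vectors in a common Euclidean space. Suppose that each support has diameter at most $\rho$. Then there are points $w_j$ in the support of $\xi_j$ such that
\[
\Bigl\|\sum_{j=1}^n\bigl(w_j-\mathbb E\,\xi_j\bigr)\Bigr\|_\infty\le8\rho .
\]
For rational data, such points can be found in deterministic polynomial time if $8$ is replaced by a larger absolute constant.
\end{lemma}

We apply the lemma to the modes, then to the agents' options, and then to the selections. A class whose mode is undecided has $N_c=18$, so changing its mode changes the load by a vector of length $O(\sqrt L)$. When rounding the options, we add one coordinate per class to control its size. Every pooled class then keeps at least two members, and every solo class with $k\ge2$ has at most $34$. Each application changes every load by $O(\sqrt L)$, and Theorem~\ref{thm:exist} follows. Using the classical Beck--Fiala theorem \cite{BF} in Lemma~\ref{lem:round} would give the same result with adjustment $O(L)$.

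\subsection{Computing an adjusted equilibrium}\label{sec:alg}

Step~2 relies on a fixed point. To obtain an algorithm, we compute prices that ignore the lead trips, and then either cancel these trips or add them to the load. For affine values, the prices come from a flow problem of polynomial size:
\begin{equation}\label{eq:seatLP}\tag{LP$_{\rm seat}$}
\begin{aligned}
\max_{f,z\ge0}\quad&\sum_{m,k}\Bigl[\bigl(\alpha_m-\Delta\alpha_m(k)\bigr)z_{mk}-\bigl(\beta_m+\Delta\beta_m(k)\bigr)\sum_{e}d_ef_{mk}(e)\Bigr]\\
\text{s.t.}\quad&f_{mk}\text{ is a flow of value }z_{mk}\text{ from the source to the sink of }m,\quad\forall m,k,\\
&\sum_kz_{mk}\le1\quad\forall m,\qquad\qquad\sum_{m,k}f_{mk}(e)/k\le q_e\quad\forall e .
\end{aligned}
\end{equation}

\begin{algorithm}[ht]
Solve \eqref{eq:seatLP}, and let $\tau$ be optimal multipliers of its capacity constraints\;
Decompose the flows into routes and discard cycles, obtaining a lottery $z_m$ for each agent\;
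Choose one option for each agent by Lemma \ref{lem:round}\;
In each non-empty class with $k\ge2$, form the blocks and let $\rh_0$ be the fastest chosen route\;
Select the routes $\rh_1,\dots,\rh_J$ of all these classes together by Lemma \ref{lem:round}\;
Form trips by Lemma \ref{lem:group}, serve classes with $k=1$ solo, and charge seat prices\;
\textbf{Either} (i) cancel each lead trip, waive its members' charges and pay each member $\phi_m(\tau)$, \textbf{or} (ii) operate all non-empty lead trips\;
\caption{Seat pricing with upgrades}
\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For affine values with rational data, Algorithm~\ref{alg:main} runs in time polynomial in the size of the network and the preference parameters. For an absolute constant $C$:
\begin{enumerate}
\item[(i)] The first variant returns a $C\sqrt L$-adjusted equilibrium with $\sigma_i\le2(A-1)\Vb_i$ for all $i$.
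\item[(ii)] The second variant returns a $\bigl(C\sqrt L+(A-1)|I|\bigr)$-adjusted equilibrium with non-negative payments, $\sigma_i\le2(A-1)\pi_i$ and $\pi_i\le\Vb_i$ for all $i$.
\end{enumerate}
\end{theorem}

The algorithm never lists the routes or the coalitions. The first variant pays fewer than $A^2$ agents per population to stay out. The second matches Theorem~\ref{thm:exist} up to constants whenever $A|I|=O(\sqrt L)$, for instance for one pair and bounded $A$. We do not know whether all the guarantees of Theorem~\ref{thm:exist} can be achieved at once in polynomial time. As in Definition~\ref{def:eq}, agents take prices as given, and we make no claim of strategyproofness. The proof is in Appendix~\ref{app:alg}.

\subsection{Optimality of the bounds}\label{sec:lower}

Both corrections are needed in full, even with one population. In this case we write $\Vb$ for $\Vb_i$.

\begin{theorem}\label{thm:lower}
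The following hold for markets with one source, one sink and affine values.
\begin{enumerate}
\item[(i)] For all $A\ge1$, $L\ge19$ and $B>0$, there is a market with homogeneous sharing disutilities and routes of at most $L$ edges in which every $(\sqrt L/20)$-adjusted equilibrium has $\sigma>B\,\Vb$.
\item[(ii)] For all $A\ge2$ and $K\ge0$, there is a market on parallel edges in which every $K$-adjusted equilibrium has $\sigma\ge A\,\Vb/60>0$.
\end{enumerate}
\end{theorem}

Since $\pi_i\le\Vb_i$ in Theorem~\ref{thm:exist}, these bounds match both that theorem and Theorem~\ref{thm:alg}(i). They also attach a cost to each of the two conditions in \cite{AJPW}. Dropping the series-parallel condition costs a capacity adjustment of $\Theta(\sqrt L)$. Dropping homogeneity costs a subsidy of $\Theta(A)$ trips.

The main issue in the proof is that a change of capacities can change the prices, and may thereby remove the obstruction. We prevent this by adding many agents who are indifferent between traveling and staying out. One dual solution then remains optimal for all nearby capacities, and \eqref{eq:gap} bounds the subsidy from below by the violation of complementary slackness. The construction for part~(i) works for any zero--one matrix, which gives a further consequence.

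\begin{corollary}\label{cor:np}
Deciding whether a market equilibrium exists is NP-hard, even with one source, one sink, affine values and $A=1$.
\end{corollary}

The proofs are in Appendix~\ref{app:lower}.

\section{Extensions of the static model}\label{sec:ext}

\subsection{Extension I: Departure times}

Suppose that time costs are integers and there are $T$ periods. A trip now also has a departure time $t_0\ge1$, and must arrive at a time $t=t_0+d_r\le T$. It uses one unit of the resource $(e,t')$ if it enters edge $e$ at time $t'$. Each such resource has capacity $q_e$ and its own price. Agent $m$ has value $v_m(k,r)-h_m(t)$, where the schedule cost $h_m\ge0$ is an arbitrary function of the arrival time. This includes the lateness penalties of \cite{AJPW}. Definitions~\ref{def:eq} and~\ref{def:adj} apply with resources in place of edges.

\begin{proposition}\label{prop:time}
Theorem~\ref{thm:exist} holds in the multi-period model with $(A-1)T$ in place of $A-1$. On acyclic networks the same is true of Theorem~\ref{thm:alg}, with running time also polynomial in $T$.
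\end{proposition}

Thus the adjustment of each resource in Theorem~\ref{thm:exist} and the bound on the subsidy per period are the same as in the static model.

\subsection{Extension II: Hard capacities}

If capacities cannot be exceeded, the operator can hold back a reserve. Let $q_{\min}=\min_eq_e$.

\begin{proposition}\label{prop:hard}
Let $K=\lfloor180\sqrt L\rfloor$ and suppose that $q_{\min}\ge2K$. There is an individually rational and stable outcome with $\ell(x)\le q$ and non-negative payments, in which every edge with a positive price has at most $2K$ idle units, $\sigma_i\le34(A-1)\pi_i$ for all $i$, and
\[
S(x)\ \ge\ \Bigl(1-\frac{2K}{q_{\min}}\Bigr)W(q)-\sigma .
\]
\end{proposition}

The same argument applied to Theorem~\ref{thm:alg}(i) gives a polynomial-time version with $K=\lceil C\sqrt L\rceil$ and $\sigma_i\le2(A-1)\Vb_i$, in which some agents are paid to stay out. Since $W(q)$ bounds the welfare of every feasible allocation, anonymous edge prices are asymptotically efficient on every network as capacities and welfare per pair grow. Both propositions are proved in Appendix~\ref{app:ext}.

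\appendix

\section{Review of discrepancy rounding}\label{app:round}

We use the following theorem and its algorithmic form.

\begin{theorem}[\cite{GFL1}]\label{thm:komlos}
For any finite family of real vectors $a_j$ with $\|a_j\|_2\le1$, there are signs $\varepsilon_j\in\{-1,1\}$ such that $\|\sum_j\varepsilon_ja_j\|_\infty<3\sqrt{2\pi}<7.6$.
\end{theorem}

With a larger absolute constant, the signs can be found deterministically in polynomially many arithmetic operations \cite{GFL2}, and with polynomial bit complexity for rational vectors \cite{Li}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $N$ be the sum of the support sizes, and let $h$ be the least integer with $N2^{-h}\le1/4$. In each distribution, round all probabilities but one down to multiples of $2^{-h}$, and give the remaining mass to the last point. This moves the sum of the means by at most $N2^{-h}\rho\le\rho/4$ in each coordinate.

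Now take $t=h,h-1,\dots,1$, and suppose that all probabilities are multiples of $2^{-t}$. In each distribution, an even number of them are odd multiples, because they sum to one. Split the corresponding points into pairs $(w,w')$. Each difference $w-w'$ has length at most $\rho$. Apply Theorem~\ref{thm:komlos} to these differences, taken from all distributions together. For a pair with sign $\varepsilon$, add $\varepsilon2^{-t}$ to the probability of $w$ and subtract it from that of $w'$. The probabilities stay non-negative and become multiples of $2^{-(t-1)}$, and no support grows. The sum of the means moves by at most $7.6\,\rho\,2^{-t}$ in each coordinate.

After the step $t=1$, every distribution is a point mass. The total error is at most $\rho/4+7.6\rho\le8\rho$. There are $O(\log N)$ steps, which gives the algorithmic statement.
\end{proof}

\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}

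For $(b,r)\in x$, stability reads $V_r(b)-\sum_{m\in b}p_m\ge V_r(b)-\tau(r)$, so the trip collects at most its price. For an unserved agent, individual rationality gives $p_m\le0$. Hence each $\sigma_i$ is a sum of non-negative terms, and all these terms vanish exactly when budget balance holds.

Market clearing gives $q'\cdot\tau=\ell(x)\cdot\tau=\sum_{(b,r)\in x}\tau(r)$. Also $\sum_mu_m=S(x)-\sum_mp_m$. Together these give the equality in \eqref{eq:gap}. The inequality is weak duality, since $(u,\tau)$ is dual feasible. \hfill$\square$

\section{Proofs for Section \ref{sec:exist}}\label{app:exist}

\begin{proof}[Proof of Lemma~\ref{lem:seat}]
(i) We have $u_m\ge\phi_m(\tau)\ge0$. For any trip $(b,r)$,
\[
\sum_{m\in b}u_m\ \ge\ \sum_{m\in b}\Bigl(v_m(|b|,r)-\frac{\tau(r)}{|b|}\Bigr)=V_r(b)-\tau(r).
\]
(ii) Suppose that $m$ demands $(k,r)$. Its surplus is non-negative, so $\tau(r)\le k\,v_m(k,r)\le\Vb_i$. If $d_{r'}\le d_r$, then $v_m(k,r')\ge v_m(k,r)$ by \eqref{eq:mono}. Since $m$ does not strictly prefer $(k,r')$, we must have $\tau(r')\ge\tau(r)$.
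\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Place block $G_j$ on route $\rh_{j-1}$ for $j=1,\dots,J$. By the ordering of the agents and the choice of $\rh_0$, nobody is placed on a slower route than it chose. If $\rh_J$ is omitted, the groups are complete.

Otherwise, move the last agent of $G_J$ to $\rh_J$. This agent chose a slowest route of its block, so $\rh_J$ is no slower. If the move empties the group on $\rh_{J-1}$ and $J\ge2$, move the last agent of $G_{J-1}$ to $\rh_{J-1}$, which is allowed for the same reason. The group on $\rh_{J-2}$ keeps $k-1\ge1$ members. If the move empties the group on $\rh_{J-1}$ and $J=1$, then $n=1$. All groups have size at most $k$.

For \eqref{eq:tele}, consider a selected route $\rh_j$ with $j\ge2$. It is demanded, and each of the $k$ routes chosen in $G_{j-1}$ is no slower. Lemma~\ref{lem:seat}(ii) gives $\tau(\rh_j)\le\sum_{m\in G_{j-1}}\tau(r_m)/k$. Summing over $j\ge2$ proves \eqref{eq:tele}.
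\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Let $P=1+\max_i\Vb_i$, and fix $\theta_c=0$ for the classes with $k=1$. Consider the game with the following players.
\begin{itemize}
\item[-] Each agent $m$ chooses a lottery $z_m$ to maximize $\sum_{k,r}z_m(k,r)\bigl(v_m(k,r)-\tau(r)/k\bigr)$.
\item[-] For each class $c$ with $k\ge2$, a player chooses $\theta_c\in[0,1]$ to maximize $\theta_c(N_c-18)$.
\item[-] For each class $c=(i,k)$, a player chooses a lottery $y_c$ on $R_i$ to minimize $\sum_ry_c(r)\chi_c(r)$, where
\[
\chi_c(r)=\sum_{m\in M_i}\ \sum_{r'\in R_i:\,d_{r'}<d_r}z_m(k,r')\;+\;\min_{m\in M_i}\Bigl[\phi_m(\tau)-v_m(k,r)+\frac{\tau(r)}k\Bigr].
\]
\item[-] A price player chooses $\tau\in[0,P]^E$ to maximize $\tau\cdot(\lambda-q)$, with $\lambda$ given by \eqref{eq:lambda}.
\end{itemize}
The strategy sets are non-empty, compact and convex. Each payoff is continuous in all strategies and linear in the player's own strategy. Such a game has a Nash equilibrium \cite{Debreu}. Properties (i) and (ii) are the best-response conditions of the first two kinds of players.

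For (iii), note that both terms of $\chi_c(r)$ are non-negative. The first vanishes exactly when no strictly faster route has positive mass in class $c$. The second vanishes exactly when some agent of $M_i$ demands $(k,r)$. If $N_c>0$, then by (i) a fastest route with positive mass in class $c$ has $\chi_c(r)=0$. Hence $\chi_c$ vanishes on the support of $y_c$, which is (iii).

For (iv), suppose that $\tau_e=P$. By Lemma~\ref{lem:seat}(ii), no route through $e$ is demanded. By (i), every $F_c$ vanishes at $e$. By (ii) and (iii), so does every $Y_c$ with $\theta_c>0$. Thus $\lambda_e=0<q_e$, and the price player would set $\tau_e=0$, a contradiction. Therefore $\tau_e<P$ for all $e$, which implies $\lambda_e\le q_e$. Finally, $\tau_e>0$ is a best response only if $\lambda_e\ge q_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $\tau,z,\theta,y$ from Lemma~\ref{lem:fixed}. The prices remain fixed from now on.

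\medskip
\noindent\emph{Modes.} For each class let $\xi_c$ equal $F_c$ with probability $1-\theta_c$, and $F_c/k+Y_c$ with probability $\theta_c$. This is random only if $0<\theta_c<1$, and then $N_c=18$. In that case $\|F_c\|_2\le18\sqrt L$ and $\|Y_c\|_2\le\sqrt L$, so the two values are at distance at most $19\sqrt L$. Lemma~\ref{lem:round} gives every class a mode that has positive probability, such that
\[
\lambda^{(1)}=\sum_{c\text{ solo}}F_c+\sum_{c\text{ pooled}}\bigl(F_c/k+Y_c\bigr)
\qquad\text{satisfies}\qquad\|\lambda^{(1)}-\lambda\|_\infty\le152\sqrt L .
\]
Pooled classes have $k\ge2$ and $N_c\ge18$. Solo classes with $k\ge2$ have $N_c\le18$.

\medskip
\noindent\emph{Options.} Let $\omega_c=1/k$ for a pooled class and $\omega_c=1$ for a solo class. Associate with an option $(k,r)$ in class $c$ the vector
\[
\bigl(\omega_c\one_r/\sqrt L,\ \mathbf e_c\bigr),
\]
where $\mathbf e_c$ is a unit vector in additional coordinates indexed by the classes. Associate the zero vector with staying out. These vectors are non-negative and have length at most $\sqrt2$, so any two are at distance at most $2$. Apply Lemma~\ref{lem:round} to the lotteries $z_m$. Each agent receives one option from the support of its lottery, and the error in every coordinate is at most $16$.

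Let $n_c$ be the number of agents who join class $c$, and let $\hat F_c$ be the sum of the incidence vectors of their routes. Define $\lambda^{(2)}$ like $\lambda^{(1)}$, with $\hat F_c$ in place of $F_c$. Then
\[
\|\lambda^{(2)}-\lambda^{(1)}\|_\infty\le16\sqrt L,\qquad|n_c-N_c|\le16\quad\forall c .
\]
Hence $n_c\ge2$ in pooled classes, and $n_c\le34$ in solo classes with $k\ge2$.

\medskip
\noindent\emph{Selections.} In each pooled class, form the blocks. Draw $\rh_0$ from $y_c$. For each block, draw the route of each member with probability $1/k$, and draw nothing with the remaining probability, which can be positive only for the last block. By Lemma~\ref{lem:fixed}(iii), every realization is a selection. Its expected load is $\hat F_c/k+Y_c$. Each draw is an incidence vector or zero, so its support has diameter at most $\sqrt{2L}$. Apply Lemma~\ref{lem:round} to all draws of all pooled classes together. The error is at most $8\sqrt{2L}\le12\sqrt L$.

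Form the trips of each pooled class by Lemma~\ref{lem:group}. Since $n_c\ge2$, every selected route carries a non-empty coalition. In solo classes, each agent travels alone on its chosen route. The resulting allocation $x$ satisfies
\[
\|\ell(x)-\lambda\|_\infty\le(152+16+12)\sqrt L=180\sqrt L .
\]

\medskip
\noindent\emph{Equilibrium conditions.} An agent who chose $(k,r)$ pays $\tau(r)/k$, and all others pay zero. Each served agent is in a coalition of size at most $k$ on a route no slower than $r$. By \eqref{eq:mono} and Lemma~\ref{lem:fixed}(i), every agent has $u_m\ge\phi_m(\tau)$. Lemma~\ref{lem:seat}(i) gives individual rationality and stability. Define
\begin{equation}\label{eq:qprime}
q'_e=\begin{cases}\ell_e(x),&\tau_e>0,\\ \max\{q_e,\ell_e(x)\},&\tau_e=0.\end{cases}
\end{equation}
Then $\ell(x)\le q'$ and market clearing holds. By Lemma~\ref{lem:fixed}(iv), $\|q'-q\|_\infty\le180\sqrt L$.

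\medskip
\noindent\emph{Subsidy.} Classes with $k=1$ pay in full. Every other solo class of population $i$ has at most $34$ trips, so its subsidy is at most $34\pi_i$. By \eqref{eq:tele}, a pooled class has subsidy at most $\tau(\rh_0)+\tau(\rh_1)\le2\pi_i$. Summing over $k=2,\dots,A$ gives $\sigma_i\le34(A-1)\pi_i$. Every route in $x$ is demanded, so $\pi_i\le\Vb_i$ by Lemma~\ref{lem:seat}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

The program \eqref{eq:seatLP} is feasible and bounded, and has $O(|M|A|E|)$ variables. Each flow in an optimal solution decomposes into at most $|E|$ routes and cycles. Discarding the cycles preserves feasibility and does not lower the objective, so the solution remains optimal. Let $z_m(k,r)$ be the flow of $f_{mk}$ on route $r$, and assign the remaining probability of agent $m$ to staying out.

By linear programming duality, this solution maximizes the Lagrangian with multipliers $\tau$. The Lagrangian separates over the agents, and the term of agent $m$ is $\sum_{k,r}z_m(k,r)(v_m(k,r)-\tau(r)/k)$. Every single option is a feasible choice for that term, so $z_m$ is supported on demanded options. By feasibility and complementary slackness, the vector
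\[
\lambda=\sum_{m,k,r}z_m(k,r)\one_r/k
\]
satisfies $\lambda\le q$, with equality on edges of positive price.

In line 3, apply Lemma~\ref{lem:round} with the vector $\one_r/k$ for option $(k,r)$ and zero for staying out. In line 5, apply it to the block draws described in Appendix~\ref{app:exist}. In both cases we may take $\rho=\lceil\sqrt{2L'}\rceil$, where $L'\le L$ is the largest number of edges on a route of the decomposition. All supports have polynomial size, so the algorithm runs in polynomial time. By Lemma~\ref{lem:group}, the routes $\rh_j$ with $j\ge1$ carry non-empty coalitions. Hence the load of all trips other than the lead trips differs from $\lambda$ by at most $C\sqrt L$ on each edge.

In variant (ii), there are at most $(A-1)|I|$ lead trips. Individual rationality, stability, the capacities \eqref{eq:qprime} and the bound $\pi_i\le\Vb_i$ follow as in the proof of Theorem~\ref{thm:exist}. By \eqref{eq:tele}, each class with $k\ge2$ has subsidy at most $2\pi_i$.

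In variant (i), the members of a cancelled trip have utility exactly $\phi_m(\tau)$, so Lemma~\ref{lem:seat}(i) still applies. Define $q'$ by \eqref{eq:qprime}. Let $b_0$ be the group on the lead route of a class $(i,k)$. The subsidy of this class is
\[
\Bigl[\sum_{j\ge1}\tau(\rh_j)-\sum_m\frac{\tau(r_m)}k\Bigr]+\sum_{m\in b_0}\Bigl(\frac{\tau(r_m)}k+\phi_m(\tau)\Bigr)
\ \le\ \tau(\rh_1)+\sum_{m\in b_0}v_m(k,r_m)\ \le\ 2\Vb_i ,
\]
where we used \eqref{eq:tele}, Lemma~\ref{lem:seat}(ii) and $|b_0|\le k$. Summing over $k=2,\dots,A$ completes the proof. \hfill$\square$

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

\noindent\textbf{The market of a matrix.}
Let $H$ be an $n\times n$ zero--one matrix with $n\ge4$ and no zero row. We build a network with source $s$, sink $t$ and four kinds of edges. Gates and links have pairwise distinct endpoints, all different from $s$ and $t$.
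\begin{itemize}
\item[-] \emph{Gates} $g_i^0,g_i^1$ for $1\le i\le n$, of time cost $1$.
\item[-] \emph{Links} $a_{ij}$ for $0\le i\le n$ and $1\le j\le n$, of time cost $2(n+1-j)$.
\item[-] \emph{Connectors} of time cost $1$. One enters the tail of $a_{ij}$. It comes from the head of $g_i^{H_{ij}}$ if $i\ge1$, and from $s$ if $i=0$. Another leaves the head of $a_{ij}$. It goes to the tail of $g_{i+1}^{H_{i+1,j}}$ if $i<n$, and to $t$ if $i=n$.
\item[-] \emph{Ramps} from $s$ to the tail of $a_{ij}$ if $i\ge1$, and from the head of $a_{ij}$ to $t$ if $i<n$.
\end{itemize}
The network is acyclic. Every route contains a link and has at most $4n+3$ edges. Let $P_j$ be the route through $a_{0j},\dots,a_{nj}$. It contains $g_i^1$ exactly when $H_{ij}=1$. Let $Q_{ij}$ be the unique route whose only link is $a_{ij}$. It has three edges, of which one or two are ramps, and it contains no gate.

Define reference prices by $\tau^*(a_{ij})=4n^2+j^2$, by $\tau^*(g_i^1)=1/(2n)$, and by $\tau^*=0$ on all other edges. There are $n+1$ types of agents. Type $j\ge1$ has $\beta_j=j$ and $\alpha_j=\tau^*(P_j)+j\,d_{P_j}$. Type $0$ has $\alpha_0=6n^2$ and a small value of time $\beta_0>0$. Let $\bar\alpha=\max_{0\le j\le n}\alpha_j$. Give the ramps of $Q_{ij}$ equal time costs such that
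\[
\alpha_0-\beta_0\,d_{Q_{ij}}=\tau^*(a_{ij}).
\]
Then $d_{Q_{ij}}\ge n^2/\beta_0$, and we choose $\beta_0$ small enough that every ramp has time cost at least $\bar\alpha+1$. All agents have $\Delta\alpha(k)=(k-1)(\bar\alpha+1)$ and $\Delta\beta=0$, so that $0<\Vb\le\bar\alpha$. There are $4n^2(n+1)$ agents of each type. We call $\tau^*(r)-V_r(b)$ the \emph{loss} of the trip $(b,r)$.

\begin{claim}\label{cl:loss}
The loss is zero for an agent of type $j\ge1$ alone on $P_j$, and for an agent of type $0$ alone on any $Q_{ij}$. Every other trip has loss at least $1/2$.
\end{claim}

\begin{proof}
The zero losses hold by construction. In a shared trip, every member has value at most $-1$. For type $0$, a route with two or more links has price above $8n^2$, while the value is at most $6n^2$. For type $j\ge1$, a route with a ramp has value at most $-1$.

It remains to consider type $j\ge1$ on a route without ramps. Such a route has $n$ gates, $2n+2$ connectors and one link for each $i$. A link $a_{ij'}$ contributes
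\[
4n^2+j'^2+2j(n+1-j')=\bigl[4n^2+2j(n+1)-j^2\bigr]+(j-j')^2
\]
to the loss. If the route is not $P_j$, its links contribute at least $1$ more than those of $P_j$. Its gates contribute at most $n\cdot\frac1{2n}=\frac12$ less.
\end{proof}

For any integral or fractional solution $x$ that is feasible for capacities $q'$,
\begin{equation}\label{eq:slack}
q'\cdot\tau^*-S(x)=\sum_e\tau_e^*\bigl(q'_e-\ell_e(x)\bigr)+\sum_{(b,r)}x_r(b)\bigl(\tau^*(r)-V_r(b)\bigr),
\end{equation}
and every term on the right is non-negative.

\begin{claim}\label{cl:fill}
Let $q'$ be an integer capacity vector with values in $[2n,4n]$ on the links and at least $2n^2$ on the edges with $\tau_e^*=0$. Suppose that some $f\in[0,2n]^n$ satisfies $(Hf)_i=q'(g_i^1)$ for all $i$. Then $W(q')=q'\cdot\tau^*$. If $f$ is integral, an allocation attains this value.
\end{claim}

\begin{proof}
Send $f_j$ agents of type $j$ along $P_j$, and $q'(a_{ij})-f_j$ agents of type $0$ along $Q_{ij}$, all alone. There are enough agents. Every priced edge is saturated. Every other edge carries at most $\max\{4n,\sum_jf_j\}\le2n^2$ units. Thus \eqref{eq:slack} vanishes for this solution, which is therefore optimal.
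\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $n\ge4$ be the largest power of two with $4n+3\le L$. Then $L\le9n$, so $K:=\sqrt L/20<\sqrt n/6$. Let $Z$ be the Sylvester--Hadamard matrix of order $n$. Its entries are $\pm1$, it satisfies $Z^\top Z=nI$, and its first row is all ones. Let $H=(Z+\one\one^\top)/2$. For every $w\in\mathbb R^n$ we have $Zw=2Hw-(Hw)_1\one$, and hence
\begin{equation}\label{eq:had}
\|w\|_2=\|Zw\|_2/\sqrt n\le\|Zw\|_\infty\le3\|Hw\|_\infty .
\end{equation}
In particular, $H$ is invertible. Let $f^*=(n+\frac12)\one$. Give gate $g_i^1$ capacity $(Hf^*)_i$, which is an integer because the row sums $n$ and $n/2$ are even. Give every link capacity $3n$, and every other edge capacity $3n^2$. The market consists of $D$ copies of this network, which share only $s$ and $t$, with $D$ times as many agents of each type. Every route lies in one copy, and $\Vb\le\bar\alpha$ regardless of $D$.

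Consider a $K$-adjusted equilibrium $(x,p,\tau)$ with capacities $q'$. In each copy, let $f$ be the unique solution of $(Hf)_i=q'(g_i^1)$, $1\le i\le n$. By \eqref{eq:had},
\[
\|f-f^*\|_2\le3K<\sqrt n/2 .
\]
Therefore $f\in[0,2n]^n$. Moreover, $f$ is not integral, since every integer vector is at distance at least $\sqrt n/2$ from $f^*$. Applying Claim~\ref{cl:fill} to each copy gives $W(q')=q'\cdot\tau^*$. By Proposition~\ref{prop:gap}, $\sigma$ is at least the quantity \eqref{eq:slack}.

We show that each copy contributes at least $1/(2n)$ to \eqref{eq:slack}. If it carries a trip with positive loss, this follows from Claim~\ref{cl:loss}. Otherwise, its gates are used only by the routes $P_j$, so the loads of the gates $g_i^1$ equal $H\hat f$ for an integer vector $\hat f$. Since $\hat f\ne f$, some gate $g_i^1$ has an idle unit, which contributes $1/(2n)$. Thus $\sigma\ge D/(2n)$, and it suffices to take $D>2nB\bar\alpha$.
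\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
Let $H$ be a square zero--one matrix with three ones in every row and column. Deciding whether $Hf=\one$ has a zero--one solution is NP-complete \cite{Gonzalez}, and we may assume $n\ge4$. Build one copy of the market with $A=1$. Give the gates $g_i^1$ capacity $1$, the links capacity $3n$, and all other edges capacity $3n^2$. The construction has polynomial size.

Claim~\ref{cl:fill} with $f=\frac13\one$ gives $W(q)=q\cdot\tau^*$. If $Hf=\one$ has a zero--one solution, the same claim gives an allocation with this welfare. Conversely, if an allocation has this welfare, then by \eqref{eq:slack} it saturates the gates $g_i^1$ and has only trips of zero loss. Its numbers of trips on the routes $P_j$ then form a zero--one solution of $Hf=\one$. Hence an equilibrium exists if and only if such a solution does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
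We may assume that $K$ is an integer. The network has $A$ parallel edges $r=1,\dots,A$, each of capacity $K+2A$, with $d_r=4^{-r}$. Set
\[
\tau_r^*=1+\frac rA,\qquad\gamma_j=\frac{4^j}{2A},\qquad c_j(r)=\tau^*_r+\gamma_jd_r .
\]
For $r\ne j$, checking the cases $r>j$ and $r<j$ gives
\begin{equation}\label{eq:cj}
c_j(r)-c_j(j)=\frac{2(r-j)+4^{j-r}-1}{2A}\ \ge\ \frac1{2A}.
\end{equation}

There is one type $(k,j)$ for each $1\le k,j\le A$. Its reference utility is $u^*=0$ if $k=1$ and $u^*=1/k$ otherwise. Its parameters are
\[
\alpha=\frac{c_j(j)}k+u^*,\qquad\beta=\frac{\gamma_j}k,\qquad\Delta\alpha(k')=4\max\{k'-k,0\},\qquad\Delta\beta=0 .
\]
Since $k\alpha\le2+\frac1{2A}+1\le\frac{13}4$, its value is negative in coalitions larger than $k$, and $\Vb\le13/4$. There are $n_k=k+\lfloor k/2\rfloor$ agents of type $(k,j)$ for $k\ge2$, and $2K+2A$ agents of type $(1,j)$.

Define the \emph{regret} of an agent as $u^*$ minus its surplus at the reference seat prices. For type $(k,j)$ in a coalition of size $k'$ on edge $r$, the regret is
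\[
\frac{c_j(r)-c_j(j)}k+\tau_r^*\Bigl(\frac1{k'}-\frac1k\Bigr)+4\max\{k'-k,0\}.
\]
This is zero if $(k',r)=(k,j)$. Otherwise it is at least $1/(2A^2)$: use \eqref{eq:cj} if $k'=k$, the second term if $k'<k$, and the last term together with $\tau_r^*\le2$ if $k'>k$. The regret of an unserved agent is $u^*$. Call an agent of type $(k,j)$ \emph{misplaced} if it is served with $(k',r)\ne(k,j)$, or if it is unserved and $k\ge2$. Every misplaced agent has regret at least $1/(2A^2)$, and all other agents have regret zero.

Consider a $K$-adjusted equilibrium with capacities $q'$, so that $2A\le q'_j\le2K+2A$. We construct a fractional solution. For $k\ge2$, serve all agents of type $(k,j)$ on edge $j$, giving equal weight to all their subsets of size $k$. This uses $n_k/k\le3/2$ units for each $k$, and thus at most $2A$ units of edge $j$. Fill the rest of the edge with agents of type $(1,j)$. This solution has no regret and saturates all edges, so $W(q')\ge\sum_mu_m^*+q'\cdot\tau^*$. On the other hand, the welfare of the allocation $x$ is $\sum_mu_m^*+\ell(x)\cdot\tau^*$ minus its total regret. By Proposition~\ref{prop:gap}, $\sigma$ is at least the total regret of $x$.

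It remains to count the misplaced agents. Fix $j$ and $k\ge2$. The number of agents in coalitions of size $k$ on edge $j$ is a multiple of $k$, so it differs from $n_k$ by at least $\lfloor k/2\rfloor$. This difference is at most the number of agents of type $(k,j)$ outside these coalitions plus the number of agents of other types inside them. All these agents are misplaced, and each is counted for at most two pairs $(k,j)$. The number of misplaced agents is therefore at least
\[
\frac A2\sum_{k=2}^A\Bigl\lfloor\frac k2\Bigr\rfloor=\frac A2\Bigl\lfloor\frac{A^2}4\Bigr\rfloor\ge\frac{A^3}9 .
\]
Hence $\sigma\ge A/18\ge A\Vb/60$.
\end{proof}

\section{Proofs for Section \ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Treat a route together with a departure time as a route over the resources $(e,t')$. It uses at most $L$ of them. Let a class be a triple $(i,k,t)$, whose routes are those of population $i$ that arrive at time $t$, and discard classes without routes. Each agent's schedule cost is constant within a class. Therefore \eqref{eq:mono} and Lemma~\ref{lem:seat}(ii) hold among the routes with a given arrival time.

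Lemmas~\ref{lem:group} and~\ref{lem:fixed} and the proof of Theorem~\ref{thm:exist} compare routes only within a class, and none of the rounding errors depends on the number of classes. They apply unchanged. Each population now has at most $(A-1)T$ classes with $k\ge2$, which gives the stated bound.

For the algorithm, write \eqref{eq:seatLP} on the time-expanded network, with one flow for each agent $m$, size $k$ and arrival time $t$. This flow may start at any time copy of the source, and it ends at the copy of the sink at time $t$. Its value per unit is reduced by $h_m(t)$. Since the original network is acyclic, its paths correspond exactly to routes with departure times. The proof of Theorem~\ref{thm:alg} then applies to the new classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Apply Theorem~\ref{thm:exist} to the capacities $q_e-K\ge1$. The adjusted capacities are integers, so $q_e-2K\le q'_e\le q_e$. Hence the allocation is feasible for $q$, and each priced edge has at most $2K$ idle units. By \eqref{eq:gap}, $u\ge0$ and weak duality,
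\[
S(x)+\sigma=\sum_mu_m+q'\cdot\tau\ \ge\ \Bigl(1-\frac{2K}{q_{\min}}\Bigr)\Bigl(\sum_mu_m+q\cdot\tau\Bigr)\ \ge\ \Bigl(1-\frac{2K}{q_{\min}}\Bigr)W(q).\qedhere
\]
\end{proof}

\end{document}
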